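\documentclass[12pt,notitlepage]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Kneser's addition theorem in skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a possibly skew field, $K$ a central subfield, and $A,B$ nonzero finite-dimensional $K$-subspaces of $L$. We prove that the span $\spn{AB}$ of their product set is a union of translates $uHv$ of a single intermediate field $H$ such that $\dim_K\spn{AB}\ge \dim_KA+\dim_KB-\dim_KH$. This comes from an explicit description, for every $d\ge1$, of all the spaces $\spn{AB}$ of dimension at most $\dim_KA+\dim_KB-d$. It strengthens the linear Olson theorem of Eliahou and Lecouvey and contains the linear Kneser theorem for commutative fields. An example shows that $H$ cannot be required to stabilize $\spn{AB}$.
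\end{abstract}

\section{Introduction}

Let $A,B$ be finite nonempty subsets of a group $G$. When the product set $AB$ has fewer than $|A|+|B|-1$ elements, one expects a finite subgroup to be responsible. For abelian $G$ this is the content of Kneser's theorem \cite{Kn}, which gives $|AB|\ge|A|+|B|-|H|$ with $H$ the stabilizer of $AB$.

We are concerned here with the linear form of this problem. Let $K$ be a commutative field and $L$ a possibly skew field containing $K$ in its center. For nonzero finite-dimensional $K$-subspaces $A,B$ of $L$, let $\spn{AB}$ be the $K$-span of the products $ab$. What does $\spn{AB}$ look like when its dimension is less than $\dim_KA+\dim_KB$?

For commutative $L$ there is an exact analogue of Kneser's theorem. It was proved in \cite{HLX} under a separability hypothesis, which was removed in \cite{BSZ}.

\begin{theorem}[Hou, Leung and Xiang; Bachoc, Serra and Z\'emor]\label{comm}
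If $L$ is commutative and $H$ is the stabilizer of $\spn{AB}$, then
\[
\dim_K\spn{AB}\ge\dim_KA+\dim_KB-\dim_KH.
\]
\end{theorem}

For arbitrary $L$, the basic result is Theorem 6.2 of \cite{EL}.

\begin{theorem}[Eliahou and Lecouvey]\label{EL}
There exist a subspace $S\subset\spn{AB}$ and a field $K\subset H\subset L$ such that $HS=S$ or $SH=S$, and
\[
\dim_KS\ge\dim_KA+\dim_KB-\dim_KH.
\]
\end{theorem}

This theorem gives no information on the part of $\spn{AB}$ lying outside $S$. Conclusions about the whole of $\spn{AB}$ were later obtained by Lecouvey \cite{Lec} and by Beck and Lecouvey \cite{BL} when the elements of one factor commute pairwise. The paper \cite{BL} also carries Theorem~\ref{EL} over to certain algebras. To our knowledge, no Kneser theorem has been available for general subspaces of a skew field.

We prove such a theorem, with no hypothesis on $K$, $L$, $A$ or $B$. Namely, there is a finite-dimensional field $K\subset H\subset L$ such that
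\[
\dim_K\spn{AB}\ge\dim_KA+\dim_KB-\dim_KH
\]
and \emph{every} element of $\spn{AB}$ lies in a translate $uHv\subset\spn{AB}$ (Theorem~\ref{kneser}). More precisely, for each $d\ge1$ we determine exactly which subspaces can be written $\spn{AB}$ with $\dim_K\spn{AB}\le\dim_KA+\dim_KB-d$. They are assembled from one-sided vector spaces over a chain of subfields, the smallest of which has dimension at least $d$ (Theorem~\ref{structure}). Theorems~\ref{comm} and~\ref{EL} both follow.

Section~\ref{groups} recalls the corresponding results for groups, and Section~\ref{setting} fixes the linear setting. Our tools are developed in Sections~\ref{extremal} and~\ref{atoms}. Section~\ref{reduction} contains the core of the argument, and the main theorems are derived in Section~\ref{main}. In Section~\ref{example} we show that Theorem~\ref{comm} itself fails in skew fields, whichever stabilizer is used. Section~\ref{powers} answers a question of \cite{EL} on triple products and powers.

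\section{Addition theorems in nonabelian groups}\label{groups}

\subsection{Theorems of Olson and DeVos}

The results of this section serve as models and are not used in the proofs. Let $A,B$ be finite nonempty subsets of a group $G$. Theorem~\ref{EL} is the linear version of the following statement \cite{Ol}.

\begin{theorem}[Olson]
There exist a nonempty subset $S\subset AB$ and a finite subgroup $H$ such that $|S|\ge|A|+|B|-|H|$, and $HS=S$ or $SH=S$.
\end{theorem}

Olson also gave an example, discussed in \cite[Section 1]{DV}, where $|AB|<|A|+|B|-1$ although no nontrivial subgroup $H$ satisfies $HAB=AB$, $ABH=AB$ or $AHB=AB$. The appropriate substitute for Kneser's theorem was found in \cite{DV}.

\begin{theorem}[DeVos]\label{devos}
There is a subgroup $H$ such that $|AB|\ge|A|+|B|-|H|$ and, for every $y\in AB$, some conjugate $H'$ of $H$ satisfies $yH'\subset AB$.
\end{theorem}

DeVos deduces this from his classification of all pairs with $|AB|<|A|+|B|$. No such classification is known in the linear setting (see \cite{BSZv} for the case of Vosper's theorem), and our proof does not go through one. A further difference is that the elements of $\spn{AB}$ need not be products.

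\subsection{A main tool: uncrossing}

If $XY$ and $X'Y'$ lie in a set $W$, then so do $(X\cap X')(Y\cup Y')$ and $(X\cup X')(Y\cap Y')$. When $(X',Y')=(Xu,u^{-1}Y)$, this is the transform of Kemperman \cite{Ke56}, linearized in \cite{EL}. Applying it to extremal pairs in order to produce subgroups is the isoperimetric method of Hamidoune \cite{Ha}, used for fields in \cite{Lec,BSZv,BSZ}. We also borrow the idea of uncrossing with cosets of an extremal subgroup, as in \cite{Ba,BSZ,DV}. The recursive shape of our structure theorem goes back to Kemperman \cite{Ke60}.

\section{The linear setting}\label{setting}

Throughout, \emph{subspace} means $K$-subspace, and \emph{subfield} means possibly skew subfield containing $K$. Each statement has a \emph{mirror image}, obtained by applying it to the opposite field of $L$.

\medskip\noindent\textbf{Notation.} From now on $|X|$ denotes $\dim_KX$, and $X_*=X\setminus\{0\}$.
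\medskip

Let $H$ be a subfield. A subspace $X$ is \emph{left $H$-stable} if $HX\subset X$. It is then a left vector space over $H$, so $|H|$ divides $|X|$ when these are finite. A finite-dimensional subalgebra of $L$ is a subfield. In particular, the left and right stabilizers of a nonzero finite-dimensional subspace are finite-dimensional subfields.

Let $W$ be a nonzero finite-dimensional subspace of $L$. A \emph{$W$-pair} is a pair $(X,Y)$ of nonzero subspaces of $L$ with $XY\subset W$. Both have dimension at most $|W|$. The \emph{excess} of $(X,Y)$ is
\[
e(X,Y)=|X|+|Y|-|W|,
\]
a notation we keep when $X$ or $Y$ is zero. For $u\in L_*$, the \emph{translate} $(Xu,u^{-1}Y)$ has the same product and the same excess. \emph{Uncrossing} two $W$-pairs $(X,Y)$, $(X',Y')$ gives two pairs, possibly with a zero member, whose products lie in $W$ and which satisfy
\begin{equation}\label{uncross}
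e(X\cap X',Y+Y')+e(X+X',Y\cap Y')=e(X,Y)+e(X',Y').
\end{equation}

\section{Extremal pairs}\label{extremal}

We begin with a version of Theorem~\ref{EL} for modules.

\begin{lemma}\label{ext}
Let $F$ be a subfield of $L$, $M$ a left $F$-vector space, and $N\subset M$ a nonzero finite-dimensional $K$-subspace. Among the pairs of nonzero subspaces $X\subset F$, $Y\subset M$ with $XY\subset N$, choose one with $|X|+|Y|$ maximal and, subject to this, with $\min(|X|,|Y|)$ minimal. Then there is a subfield $E\subset F$ such that
\[
XE=X,\qquad EY=Y,\qquad |E|=\min(|X|,|Y|).
\]
\end{lemma}

\begin{proof}
Comparison with $(K,N)$ gives $|X|+|Y|>|N|$. Suppose $d\in F_*$ is such that $X\cap Xd$ and $Y\cap d^{-1}Y$ are both nonzero. Uncrossing $(X,Y)$ with $(Xd,d^{-1}Y)$ then gives two admissible pairs, and both must have maximal dimension sum. By minimality, $Xd=X$ if $|X|\le|Y|$, and $dY=Y$ if $|Y|<|X|$.

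Assume $|X|\le|Y|$. Let $x,x'\in X_*$ and $d=x^{-1}x'$. Then $x'\in X\cap Xd$. As $2|Y|>|N|$, we have $xY\cap x'Y\ne0$, that is, $Y\cap d^{-1}Y\neq0$. So $Xd=X$. Hence the right stabilizer $E$ of $X$ in $F$ satisfies $X=xE$, and maximality gives $EY=Y$.

Assume $|Y|<|X|$. Let $y,y'\in Y_*$. As $2|X|>|N|$, there are $x_1,x_2\in X_*$ with $x_1y=x_2y'$. For $d=x_2^{-1}x_1$ we get $x_1\in X\cap Xd$ and $y\in Y\cap d^{-1}Y$. So $dY=Y$, and $y'=dy$. Hence the stabilizer $E$ of $Y$ in $F$ satisfies $Y=Ey$, and maximality gives $XE=X$.
\end{proof}

\begin{corollary}\label{gap}
Let $F$ be a finite-dimensional subfield and $T\subsetneq W$ a left $F$-stable subspace. Let $\eta$ be the largest excess of a $W$-pair $(X,Y)$ with $X\subset F$ and $Y\supsetneq T$. Then some integer $q\ge\eta$ divides both $|F|$ and $\eta+|W/T|$. Moreover, all such pairs satisfy $|X|\le|W/T|$.
\end{corollary}

\begin{proof}
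These pairs correspond to the pairs $(X,Y/T)$ of Lemma~\ref{ext} for $M=L/T$ and $N=W/T$. Both $|X|$ and $|Y/T|$ are at most $|N|$. For the extremal pair we have $\eta+|N|=|X|+|Y/T|\le|E|+|N|$, and we take $q=|E|$.
\end{proof}

The next consequence is a linear form of a well-known bound of Olson \cite{Ol}.

\begin{corollary}\label{half}
Let $H$ be a finite-dimensional subfield generated by a subspace $A$ containing $1$. If $Y\subset H$ is a nonzero subspace with $\spn{AY}\ne H$, then $|\spn{AY}|\ge|Y|+|A|/2$.
\end{corollary}

\begin{proof}
Let $\kappa$ be the least value of $|\spn{AX}|-|X|$ over the nonzero subspaces $X\subset H$ with $\spn{AX}\neq H$. We have $\kappa>0$, since $AX\subset X$ forces $X=H$. The $K$-dual $M$ of $H$ is a left $H$-vector space under $(u\varphi)(v)=\varphi(vu)$. Let $N=A^\perp$, which is nonzero as $A\ne H$. For $\Phi\subset M$, the inclusion $X\Phi\subset N$ means $\Phi\subset\spn{AX}^\perp$. So the extremal pair of Lemma~\ref{ext} satisfies
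\[
|H|-\kappa=|X|+|\Phi|\le|E|+|N|=|E|+|H|-|A|.
\]
The equality shows that $|E|$ divides $\kappa$. The inequality then gives $|A|\le\kappa+|E|\le2\kappa$.
\end{proof}

\section{Linear atoms}\label{atoms}

A \emph{left atom} of $W$ is a $W$-pair $(H,S)$ of positive excess $\eps$ such that $H$ is a subfield, $S$ is left $H$-stable, and every $W$-pair $(X,Y)$ with $X\subsetneq H$ has excess less than $\eps$. \emph{Right atoms} $(S,H)$ are defined by mirror symmetry. In this section $(H,S)$ is a left atom, and
\[
h=|H|,\qquad k=|W/S|,\qquad\text{so that}\quad\eps=h-k>0.
\]

\begin{lemma}\label{pur}
Let $(X,Y)$ be a $W$-pair and let $x\in X$ satisfy $xY\not\subset S$. Set $X'=X+Hx$ and $Y'=Y\cap x^{-1}S$. Then $X'Y'\subset W$, $|Y/Y'|\le k$, and
\[
e(X',Y')\ge e(X,Y)+\max\big(\eps/2,\ \eps-|X\cap Hx|\big).
\]
\end{lemma}

\begin{proof}
Multiplication by $x$ embeds $Y/Y'$ in $W/S$. Uncross $(X,Y)$ with $(Hx,x^{-1}S)$. One of the resulting pairs is $(X',Y')$, and the other is a translate of $(Xx^{-1}\cap H,\,xY+S)$. By (\ref{uncross}), it suffices to show that the latter has excess at most $|X\cap Hx|$ and at most $\eps/2$.

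The first bound holds because $xY+S\subset W$. For the second, apply Corollary~\ref{gap} with $F=H$ and $T=S$. The excess in question is at most $\eta$. We have $\eta<\eps$, since the pairs defining $\eta$ have a first member of dimension at most $k<h$. As $q$ divides $\eps+k$ and $\eta+k$, it follows that $\eps-\eta\ge q\ge\eta$.
\end{proof}

Call a $W$-pair $(X,Y)$ \emph{$S$-prime} if, for $x\in X$ and $y\in Y$,
\[
xy\in S\quad\Longrightarrow\quad xY\subset S\ \text{ or }\ Xy\subset S.
\]

\begin{lemma}\label{prime}
Let $(X,Y)$ be an $S$-prime $W$-pair with $e(X,Y)>0$ and $XY\not\subset S$. Set $Y^\circ=\{y\in Y\mid Xy\subset S\}$.
\begin{enumerate}
\item[(1)] If $Y^\circ=0$, then $Sy^{-1}$ does not depend on $y\in Y_*$.
\item[(2)] Suppose that $Y^\circ\ne0$ and that every $W$-pair $(X',Y^\circ)$ with $X'\supset X$ has excess at most $\eps$. Then there is a $W$-pair $(X_1,Y_1)$ with
\[
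X_1\subset H,\qquad\spn{X_1Y_1}=\spn{XY}+S,\qquad e(X_1,Y_1)\ge e(X,Y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The subspace $X^\circ=\{x\in L\mid xY\subset S\}$ is left $H$-stable. Replacing $X$ by $X+X^\circ$ preserves the hypotheses, $Y^\circ$ and $\spn{XY}+S$, so we may assume $X^\circ\subset X$. By primality, multiplication by any $y\in Y\setminus Y^\circ$ embeds $X/X^\circ$ in $W/S$, and multiplication by any $x\in X\setminus X^\circ$ embeds $Y/Y^\circ$ in $W/S$. Such elements exist, so
\[
|X/X^\circ|\le k,\qquad|Y/Y^\circ|\le k.
\]

(1) Here $|Y|\le k$, whence $|X^\circ|\ge|X|-k>|W|-2k>|S|-h$. For $y\in Y_*$, both $X^\circ y$ and $S$ are left $H$-stable and $X^\circ y\subset S$. Therefore $X^\circ y=S$.

(2) The $W$-pair $(\spn{HX},Y^\circ)$ has excess at most $h-k$, which reads
\begin{equation}\label{oneline}
|\spn{HX}/X^\circ|+e(X,Y)\le h+\big(|X/X^\circ|+|Y/Y^\circ|-k\big).
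\end{equation}
The right side is less than $2h$, and $|\spn{HX}/X^\circ|$ is a positive multiple of $h$. So this multiple is $h$. Picking $x\in X\setminus X^\circ$, we get $X=X^\circ\oplus(X\cap Hx)$. Set $X_1=Xx^{-1}\cap H$ and $Y_1=xY+S$. Then $\spn{X_1Y_1}=\spn{XY}+S$ and $e(X_1,Y_1)=|X/X^\circ|+|Y/Y^\circ|-k$, which is at least $e(X,Y)$ by (\ref{oneline}).
\end{proof}

\section{Reduction to a finite-dimensional subfield}\label{reduction}

In this section $A,B$ are nonzero finite-dimensional subspaces of $L$, $W=\spn{AB}$, and $\delta=e(A,B)$ is positive. We first show that one factor can be moved into a finite-dimensional subfield without changing $W$. One atom is not always enough for this, and the proof may call on a second one, on the opposite side.

\begin{proposition}\label{reduce}
There exist a $W$-pair $(A_1,B_1)$ with $\spn{A_1B_1}=W$ and $e(A_1,B_1)\ge\delta$, a finite-dimensional subfield $G$, and a nonzero subspace $T\subset W$ such that
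\[
A_1\subset G\text{ and }GT=T,\qquad\text{or}\qquad B_1\subset G\text{ and }TG=T.
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{ext} with $F=M=L$ and $N=W$. By mirror symmetry we may assume that the extremal pair has $|X|\le|Y|$. Then $X=xE$, so a translate of this pair has the form $(H,S)$ with $H=xEx^{-1}$ and $HS=S$. Put $h=|H|$, $k=|W/S|$ and $\eps=h-k\ge\delta$. By construction,
\begin{equation}\label{max}
e(X,Y)\le\eps\ \text{ for every $W$-pair, strictly if }\min(|X|,|Y|)<h.
\end{equation}
In particular $(H,S)$ is a left atom. If $S=W$, take $(A_1,B_1)=(H,W)$, $G=H$ and $T=W$. We now assume $k>0$, and denote by $F$ the right stabilizer of $S$.

\medskip\noindent\textbf{Step 1.} \emph{Let $(X,Y)$ be a $W$-pair with $XY\not\subset S$ and $e(X,Y)>\eps/2$. Then $Sy^{-1}$ does not depend on $y\in Y_*$. For each such $y$, the pair $(Xy+S,\,y^{-1}Y)$ is a $W$-pair with $Xy+S\supsetneq S$ and $y^{-1}Y\subset F$.}

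If $x\in X$ and $xY\not\subset S$, then $Y\cap x^{-1}S=0$, since otherwise Lemma~\ref{pur} would give a $W$-pair of excess greater than $\eps$. So $(X,Y)$ is $S$-prime and $Y^\circ=0$. The assertions follow from Lemma~\ref{prime}(1).

\medskip\noindent\textbf{Step 2.} \emph{The prime case.} Suppose that $(A,B)$ is $S$-prime. If $B^\circ\ne0$, then (\ref{max}) and Lemma~\ref{prime}(2) give the result with $G=H$ and $T=S$. If $B^\circ=0$, then Lemma~\ref{prime}(1) gives $b^{-1}B\subset F$ for $b\in B_*$, and we take $(Ab,b^{-1}B)$, $G=F$ and $T=S$.

From now on $(A,B)$ is not $S$-prime. For $x\in A_*$ put $B_x=B\cap x^{-1}S$, and call $x$ \emph{singular} if $xB\not\subset S$ and $AB_x\not\subset S$. Our assumption says that singular elements exist. For each of them, fix a nonzero $y_x\in B_x$ and set
\[
X_x=Ay_x+S,\qquad Y_x=y_x^{-1}B_x.
\]
By Lemma~\ref{pur}, Step 1 applies to $(A+Hx,B_x)$. Since $Hxy_x\subset S$, we find that $(X_x,Y_x)$ is a $W$-pair with $X_x\supsetneq S$, $Y_x\subset F$ and
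\begin{equation}\label{sing}
e(X_x,Y_x)\ge\delta+\max\big(\eps/2,\ \eps-|A\cap Hx|\big).
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{A second atom.} Let $\eps'$ be the largest excess of a $W$-pair $(X,Y)$ with $X\supsetneq S$ and $Y\subset F$. Such pairs have $|Y|\le k<h$. Thus (\ref{max}) and (\ref{sing}) give $\delta+\eps/2\le\eps'<\eps$. By Step 1,
\begin{equation}\label{second}
e(X,Y)\le\eps'\quad\text{for every $W$-pair with }XY\not\subset S.
\end{equation}
By the mirror image of Corollary~\ref{gap}, the number $e(S,F)-\eps'=|F|-k-\eps'$ is a multiple of some $q\ge\eps'$. It is also at most $\eps-\eps'<\eps'$. Hence $e(S,F)\le\eps'$. As $X$ may be replaced by $X+S$ whenever $Y\subset F$, we obtain
\begin{equation}\label{inF}
e(X,Y)\le\eps'\quad\text{for every $W$-pair with }Y\subset F.
\end{equation}

Among the pairs attaining equality in (\ref{inF}), choose $(S',H')$ with $|H'|$ minimal, and translate it so that $1\in H'$. Maximality of the excess gives $S'\supset S$. Also $S'\neq S$, because $|H'|\le k$ and $\eps'>0$. For $y\in H'_*$, uncross $(S',H')$ with $(S'y^{-1},yH')$. Since $S\subset S'\cap S'y^{-1}$ and $y\in H'\cap yH'$, both resulting pairs are covered by (\ref{inF}). So both have excess $\eps'$, and minimality yields $yH'=H'$. Therefore $H'$ is a subfield, $S'$ is right $H'$-stable by maximality, and $(S',H')$ is a right atom.

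We claim that
\begin{equation}\label{inside}
X_xY_x\subset S'\quad\text{for every singular }x.
\end{equation}
Otherwise, pick $v\in Y_x$ with $X_xv\not\subset S'$. By the mirror image of Lemma~\ref{pur}, the pair $(X_x\cap S'v^{-1},\,Y_x+vH')$ has excess greater than $\eps/2+\eps'/2>\eps'$. Its first member contains $S$ and its second lies in $F$, contradicting (\ref{inF}).

Put $h'=|H'|$ and $k'=|W/S'|<h'$. Since $S'/S$ is a nonzero right vector space over $H'$, we have
\begin{equation}\label{sizes}
h>k\ge k'+h'>2k'.
\end{equation}
Finally, set $A^\circ=\{a\in A\mid aB\subset S\}$.

\medskip\noindent\textbf{Step 4.} \emph{The case $|A/A^\circ|>2k'$.} A subspace $X\subset A$ of codimension at most $2k'$ is not contained in $A^\circ$. So (\ref{second}) gives
\begin{equation}\label{local}
e(X,Y)\le\eps'\quad\text{if }X\subset A,\ |A/X|\le2k',\ Y\supset B\text{ and }XY\subset W.
\end{equation}
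If $S'=W$, take $(A_1,B_1)=(W,H')$, $G=H'$ and $T=W$. Assume $S'\neq W$.

The pair $(A,B)$ is $S'$-prime. Indeed, suppose $a\in A$ and $b\in B$ satisfy $ab\in S'$, $Ab\not\subset S'$ and $aB\not\subset S'$. Apply the mirror image of Lemma~\ref{pur} with $b$. The first member of the new pair still contains $a$, so we can apply it again with some $b'\in B$ such that $ab'\notin S'$. This yields a pair as in (\ref{local}) with excess at least $\delta+\eps'$, a contradiction.

By primality, $\{a\in A\mid aB\subset S'\}$ has codimension at most $k'$ in $A$, and is therefore nonzero. In view of (\ref{local}), the mirror image of Lemma~\ref{prime}(2) applies. It gives the result with $G=H'$ and $T=S'$.

\medskip\noindent\textbf{Step 5.} \emph{The case $|A/A^\circ|\le2k'$ does not occur.} Suppose it does. Choose a singular $x$ with $|A\cap Hx|$ minimal, and write $y,X,Y$ for $y_x,X_x,Y_x$. We shall find a singular element $x'$ with $|A\cap Hx'|<|A\cap Hx|$. Set
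\[
\widetilde Y=\spn{YH'}\subset F,\qquad\widetilde X=\{z\in L\mid z\widetilde Y\subset S'\}.
\]
Then $\widetilde X\supset X$ by (\ref{inside}). Since $A^\circ y\subset S$, we have $|X/S|\le2k'$, and so
\[
|\widetilde Y|\ge|Y|>|W|-|X|\ge k-2k'>|S'/S|-h'.
\]
Both $|\widetilde Y|$ and $|S'/S|$ are multiples of $h'$, whence $|\widetilde Y|\ge|S'/S|$. On the other hand, for $z\in X\setminus S$, multiplication by $z$ embeds $\widetilde Y$ in $S'/S$, because $\widetilde Y\subset F$. Consequently
\begin{equation}\label{onto}
|\widetilde Y|=|S'/S|,\qquad\text{and}\qquad S'=z\widetilde Y+S\ \text{ for all }z\in X\setminus S.
\end{equation}

Consider the subfield $E=\{u\in H\mid uS'\subset S'\}$. The spaces $H$, $S$, $S'$ and $\widetilde X$ are left $E$-stable. Hence $|E|$ divides
\[
h-|\widetilde X/S|-|S'/S|=\eps-e(\widetilde X,\widetilde Y),
\]
which is positive by (\ref{inF}). Together with (\ref{sing}), this gives
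\begin{equation}\label{small}
|E|\le\eps-e(X,Y)<|A\cap Hx|.
\end{equation}

As $X\ne S$, there is $x'\in A$ such that $z=x'y\notin S$. If $u\in H_*$ and $ux'\in A$, then $uz\in X\setminus S$, and (\ref{onto}) gives
\[
uS'=uz\widetilde Y+S=S'.
\]
Thus $A\cap Hx'\subset Ex'$, and $|A\cap Hx'|<|A\cap Hx|$ by (\ref{small}).

It remains to check that $x'$ is singular. Clearly $x'B\not\subset S$. The left $H$-stable subspace $\spn{HA^\circ}y$ of $S$ does not contain $xy$, since $xB\not\subset S$. So $|A^\circ|\le|S|-h$, and by (\ref{sizes}),
\[
|B|>|W|-|A|\ge k+h-2k'>k.
\]
Hence $B_{x'}$ contains a nonzero element $y'$. If $xy'$ were in $S$, then $y'\in B_x$, and Step 1 would give $x'\in Sy'^{-1}=Sy^{-1}$, contrary to the choice of $x'$. So $AB_{x'}\not\subset S$ and $x'$ is singular. This contradiction ends the proof.
\end{proof}

Once one factor lies in a finite-dimensional subfield, the other can be brought there as well.

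\begin{proposition}\label{descend}
Suppose that $1\in A$ and that $A$ generates a finite-dimensional subfield $H$. Let $S$ be the largest left $H$-stable subspace of $W$. If $S\ne W$, there exist $w\in B\setminus S$ and a nonzero subspace $B'\subset H$ such that
\[
W=S\oplus\spn{AB'}w\qquad\text{and}\qquad|A|+|B'|-|\spn{AB'}|\ge\delta.
\]
\end{proposition}

\begin{proof}
In the left $H$-vector space $L/S$, consider $Y=(B+S)/S$, $N=W/S=\spn{AY}$ and $M=\spn{HY}$. Then $0\ne Y\subset N\subset M$, the space $N$ contains no nonzero $H$-subspace, and
\begin{equation}\label{growth}
|N|-|Y|\le|W|-|B|=|A|-\delta<|A|.
\end{equation}
It suffices to show that $M$ is a line over $H$. Indeed, we then have $Y=(B'w+S)/S$ for some $w\in B\setminus S$ and $B'\subset H$, and (\ref{growth}) is the required inequality.

Suppose $|M|\ge2|H|$. We claim that $M$ has an $H$-hyperplane $Z$ with $Y\cap Z\ne0$ and $N+Z\ne M$. Note that if $P$ is a $K$-hyperplane of $M$, then $Z_P=\{z\in M\mid Hz\subset P\}$ is a proper $H$-subspace of $K$-codimension at most $|H|$, hence an $H$-hyperplane. If $|Y|>|H|$, take $Z=Z_P$ for any $P\supset N$. If $|Y|\le|H|$, pick $y\in Y_*$. Since $Ay\subset N\cap Hy$, we have
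\[
|N+Hy|\le|N|+|H|-|A|<|Y|+|H|\le|M|,
\]
and we take $Z=Z_P$ for some $P\supset N+Hy$. This proves the claim.

Let $\ell\subset Z$ be an $H$-line meeting $Y$ nontrivially, and let bars denote images in the $H$-line $M/Z$. Then
\[
|N|-|Y|\ge\big(|N\cap\ell|-|Y\cap\ell|\big)+\big(|\overline N|-|\overline Y|\big).
\]
Here $Y\cap\ell$ and $\overline Y$ are nonzero, while $N\cap\ell\ne\ell$ and $\overline N\ne M/Z$. By Corollary~\ref{half}, each bracket is at least $|A|/2$. This contradicts (\ref{growth}).
\end{proof}

\section{Linearizing Theorem~\ref{devos} of DeVos}\label{main}

Consider a chain of subfields $L=H_0\supset H_1\supset\dots\supset H_r$, where $r\ge1$ and $H_1$ is finite-dimensional. For $1\le i\le r$, let $S_i$ be a finite-dimensional subspace of $H_{i-1}$ which is left or right $H_i$-stable and satisfies $S_i\cap H_i=0$. The side may depend on $i$, and $S_i$ may be zero. For $w\in L_*$, we say that
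\begin{equation}\label{layers}
W=(S_1\oplus S_2\oplus\dots\oplus S_r\oplus H_r)\,w
\end{equation}
is \emph{layered with base $H_r$}. Note that $|H_r|$ divides $|W|$. Writing $w$ on the left only replaces all the data by conjugates, so the notion is mirror symmetric.

\begin{theorem}\label{structure}
Let $K$ be a commutative field and $L$ a possibly skew field containing $K$ in its center. Let $W$ be a nonzero finite-dimensional $K$-subspace of $L$, and let $d\ge1$. The following are equivalent:
\begin{enumerate}
\item[(1)] $W=\spn{AB}$ for some subspaces $A,B$ with
\[
\dim_K\spn{AB}\le\dim_KA+\dim_KB-d;
\]
\item[(2)] $W$ is layered, with a base of dimension at least $d$ over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2), with $W$ as in (\ref{layers}). Assign to each $S_i$ a side on which it is $H_i$-stable. Let $X$ be the sum of $H_r$ and the right layers, and $Y$ the sum of $H_r$ and the left layers. Take a right layer $S_i$ and a left layer $S_j$. If $i<j$, then $S_j\subset H_i$ and $S_iS_j\subset S_i$. If $j<i$, then $S_iS_j\subset S_j$ likewise. Also $S_iH_r\subset S_i$ and $H_rS_j\subset S_j$. Therefore $\spn{XY}=X+Y=Ww^{-1}$ and $|X|+|Y|=|W|+|H_r|$. So (1) holds with $A=X$ and $B=Yw$.

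We prove the converse by induction on $|W|$, for all $L$ at once. By Proposition~\ref{reduce} and mirror symmetry, we may assume that $A$ lies in a finite-dimensional subfield $G$ and that $W$ contains a nonzero left $G$-stable subspace. After a translation, $1\in A\subset G$. Let $H_1\subset G$ be the subfield generated by $A$, and $S$ the largest left $H_1$-stable subspace of $W$. Then $S\ne0$ and $|H_1|\ge|A|\ge d$.

If $S=W$, pick $w\in W_*$ and a complement $S_1$ of $H_1$ in the left $H_1$-vector space $Ww^{-1}$. This gives (2) with $r=1$.

If $S\ne W$, Proposition~\ref{descend} gives $W=S\oplus W'w_1$ with $w_1\notin S$, where $W'\subset H_1$ satisfies (1) in the field $H_1$. As $|W'|<|W|$, we may write
\[
W'=(S_2\oplus\dots\oplus S_r\oplus H_r)\,w_2
\]
for a chain starting from $H_1$, with $w_2\in H_1$ and $|H_r|\ge d$. Put $w=w_2w_1$ and $S_1=Sw^{-1}$. Then $S_1$ is left $H_1$-stable, $S_1\cap H_1=0$, and (\ref{layers}) holds.
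\end{proof}

We can now prove Kneser's theorem for skew fields.

\begin{theorem}\label{kneser}
Let $K$ be a commutative field and $L$ a possibly skew field containing $K$ in its center. Let $A,B$ be nonzero finite-dimensional $K$-subspaces of $L$. There exists a finite-dimensional subfield $K\subset H\subset L$ such that
\begin{enumerate}
\item[(1)] $\dim_K\spn{AB}\ge\dim_KA+\dim_KB-\dim_KH$,
\item[(2)] $\dim_KH$ divides $\dim_K\spn{AB}$,
\item[(3)] for every $z\in\spn{AB}$ there is $u\in L_*$ with $(uHu^{-1})z\subset\spn{AB}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W=\spn{AB}$ and $d=|A|+|B|-|W|$. If $d\le1$, take $H=K$. Otherwise, write $W$ as in (\ref{layers}) with $|H_r|\ge d$, and take $H=H_r$. Then (1) and (2) hold.

For $1\le i\le r+1$, set $W_i=S_i\oplus\dots\oplus S_r\oplus H\subset H_{i-1}$. We show by descending induction on $i$ that each nonzero $z\in W_i$ can be written $z=uv$ with $u,v\in H_{i-1}$ and $uHv\subset W_i$. Since $uHv=(uHu^{-1})z$, the case $i=1$ gives (3).

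This is clear for $W_{r+1}=H$. Let $z=s+z'$ with $s\in S_i$ and $z'\in W_{i+1}$. If $z'\ne0$, write $z'=u'v'$ by induction; if $z'=0$, put $u'=v'=1$. In both cases $u',v'$ are nonzero elements of $H_i$, and $W_{i+1}$ contains $(u'Hu'^{-1})z'$ and $z'(v'^{-1}Hv')$. If $S_i$ is left $H_i$-stable, then $(u'Hu'^{-1})z\subset W_i$, and we take $u=u'$, $v=u'^{-1}z$. If it is right $H_i$-stable, we take $u=zv'^{-1}$, $v=v'$.
\end{proof}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item[$(i)$] By discarding initial zero layers, we may always assume in (\ref{layers}) that $S_1\ne0$ or $r=1$.

\item[$(ii)$] Theorem~\ref{EL} follows, with the extra conclusion that $\spn{AB}$ lies in the sum of $S$ and one translate of $H$. Indeed, let $d\ge1$ be as above, and suppose $S_1$ is left $H_1$-stable. If $W_2=H_1$, take $S=W$. Otherwise take $S=S_1w$, and note that $|W_2|+|H_r|\le|H_1|$. In both cases $S\ne0$, $H_1S=S$, $|S|\ge|A|+|B|-|H_1|$ and $W\subset S+H_1w$. The right-stable case is symmetric, and for $d\le0$ we take $S=W$ and $H=K$.

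\item[$(iii)$] Theorem~\ref{structure} describes the product spaces, not the pairs $(A,B)$ giving rise to them. For $d=1$ it puts no restriction on $W$, as the pair $(K,W)$ shows. For groups, DeVos also proves that $H$ can be chosen so that the analogue of (3) holds for suitable enlargements of $A$ and $B$ too. We have no linear version of this refinement.
\end{enumerate}

In many skew fields the conjugation in Theorem~\ref{kneser} can be dispensed with.

\begin{corollary}\label{onesided}
Suppose that every finite-dimensional subfield of $L$, other than $L$ itself, is commutative. Then
\[
\dim_K\spn{AB}\ge\dim_KA+\dim_KB-\dim_KH,
\]
where $H$ is the larger in dimension of the left and right stabilizers of $\spn{AB}$.
\end{corollary}

\begin{proof}
We may assume that $d=|A|+|B|-|\spn{AB}|$ is positive, and write $W=\spn{AB}$ as in (\ref{layers}) and Remark $(i)$, with $|H_r|\ge d$. If $r>1$, then $S_1\neq0$, so $H_1\ne L$ is commutative and $S_2,\dots,S_r$ are $H_r$-stable on both sides. Hence, for any $r$, the space $Ww^{-1}$ is $H_r$-stable on the same side as $S_1$.
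\end{proof}

For commutative $L$ this is Theorem~\ref{comm}. The corollary also applies to every $L$ when $K$ is finite, by Wedderburn's theorem, and to central division algebras of prime degree over any $K$.

\section{Linearizing Olson's example}\label{example}

We now show that Corollary~\ref{onesided} fails for general $L$, by an arbitrarily large margin, even if the middle stabilizer is allowed. As in Olson's example, each layer is used to destroy one stabilizer.

\begin{proposition}
Let $K=\mathbb Q$ and $n\ge5$. There exist a skew field $L$ and finite-dimensional subspaces $A,B$ such that $W=\spn{AB}$ satisfies
\[
\dim_KW\le\dim_KA+\dim_KB-n,
\]
while each of the conditions $uW\subset W$, $Wu\subset W$, $AuB\subset W$ forces $u\in K$.
\end{proposition}

\begin{proof}
Let $D=\bigoplus_{i=0}^{n-1}Ej^i$ be a cyclic division algebra of degree $n$ over $K$. Here $E=K(c)$ is cyclic with Galois group generated by $\sigma$, and $jx=\sigma(x)j$ for $x\in E$. Let $K(\theta)$ be an extension of degree at least $7$ and prime to $n$. Then $D'=D\otimes_KK(\theta)$ is a division algebra (see \cite{Pi} for these standard facts). Let $L=D'(t)$ with $t$ a central indeterminate.

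Let $\pi:D\to E$ be the projection onto the summand $i=0$. Put $a=j+j^2$ and
\[
A_0=E+Ea,\qquad B_0=\{b\in D\mid\pi(A_0b)=0\},\qquad W_0=\spn{A_0B_0}.
\]
The form $\pi(xy)$ is a perfect pairing between $D$ as a left and as a right $E$-vector space. So $|A_0|+|B_0|=n^2$, and $A_0$ is the annihilator of $B_0$. Also $|W_0|\le n^2-n$. With $p(T)=T+cT^2+jT^3$, set
\[
A=A_0\oplus p(\theta)D,\qquad B=B_0\oplus D'p(t).
\]
Then $W=W_0\oplus p(\theta)D\oplus D'p(t)$, and $|A|+|B|-|W|\ge n$.

Let $u\ne0$ satisfy one of the three conditions. In each case $\alpha u\beta\in W$ for some $\alpha,\beta\in D_*$, so $u\in D'[t]$. One of $up(t)$, $p(t)u$ lies in $W$, and comparing degrees in $t$ gives $u\in D'$. Hence $\alpha u\beta\in W_0\oplus p(\theta)D$, and $u$ has degree at most $3$ in $\theta$. One of $up(\theta)$, $p(\theta)u$, $p(\theta)u\beta$ lies in $W$, and comparing degrees in $\theta$ gives $u\in D$.

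If $uW\subset W$, then $up(\theta)=p(\theta)v$ for some $v\in D$. If $Wu\subset W$, then $p(t)u=vp(t)$ for some $v\in D'$. In both cases $v=u$ and $u$ commutes with $c$ and $j$, so $u\in K$.

If $AuB\subset W$, then $A_0uB_0\subset W\cap D=W_0\subset\ker\pi$, whence $A_0u\subset A_0$. Write $u=x_0+x_1a$ with $x_0,x_1\in E$. The coefficient of $j^4$ in $au\in A_0$ is $\sigma^2(x_1)$, so $x_1=0$. Then $au=\sigma(x_0)j+\sigma^2(x_0)j^2$ lies in $Ea$, which forces $\sigma(x_0)=x_0$. Again $u\in K$.
\end{proof}

\section{Triple products and powers of subspaces}\label{powers}

Theorems 8.2 and 9.2 and Corollary 9.3 of \cite{EL} are proved there for commutative $L$ under a separability hypothesis, and the authors expect them to hold in general. We confirm this. The argument is independent of the preceding sections and rests on Theorem 7.1 of \cite{EL}, a linear version of a theorem of Kemperman.

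\begin{theorem}[Eliahou and Lecouvey]\label{kem}
Let $X=K\oplus X_0$ and $Y=K\oplus Y_0$ be finite-dimensional subspaces of $L$ with $K\cap(X_0+Y_0+\spn{X_0Y_0})=0$. Then $\dim_K\spn{XY}\ge\dim_KX+\dim_KY-1$.
\end{theorem}

\begin{theorem}\label{ABC}
Let $A,B,C$ be nonzero finite-dimensional subspaces of a possibly skew field $L$, with $1\in C$. Then
\[
\spn{ABC}=\spn{AB}\qquad\text{or}\qquad\dim_K\spn{ABC}\ge\dim_KA+\dim_KB.
\]
\end{theorem}

\begin{proof}
Suppose $abc\notin\spn{AB}$ for some $a\in A$, $b\in B$, $c\in C$. Choose a linear form $\varphi$ on $L$ vanishing on $\spn{AB}$ with $\varphi(abc)=1$, and put $\psi(z)=\varphi(azbc)$. Let
\[
X=a^{-1}A,\qquad X_0=X\cap\ker\psi,\qquad Y_0=B(bc)^{-1}.
\]
Then $\psi(1)=1$, and $\psi$ vanishes on $X_0$ and on $XY_0\supset Y_0$. So Theorem~\ref{kem} applies to $X=K\oplus X_0$ and $Y=K\oplus Y_0$, and gives $|\spn{XY}|\ge|A|+|B|$. Finally, $a\spn{XY}bc\subset\spn{ABC}$.
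\end{proof}

\begin{corollary}
Let $B$ be a finite-dimensional subspace of $L$ containing $1$. For every $n\ge1$,
\[
\spn{B^{n+1}}=\spn{B^n}\qquad\text{or}\qquad\dim_K\spn{B^{n+1}}\ge\dim_K\spn{B^{n-1}}+\dim_KB.
\]
If $\dim_KL$ is finite, the least $n\geq1$ for which $\spn{B^n}$ is a field satisfies $n\le2\dim_KL/\dim_KB$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{ABC} to $\spn{B^{n-1}}$, $B$ and $B$. For the second assertion, note that $\spn{B^{i+1}}=\spn{B^i}$ implies that $\spn{B^i}$ is a field. So the inequality holds at every index $i<n$, and $|L|\ge|\spn{B^n}|\ge\lceil n/2\rceil\,|B|$.
\end{proof}

\end{document}
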